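\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{examp}{Example}

\begin{document}

\begin{center}
\textbf{\Large Cohomological rigidity of flat manifolds\\[1mm] among manifolds of nonnegative scalar curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{12.2cm}{\footnotesize\textbf{Abstract:}
We prove that a closed orientable manifold whose mod $p$ cohomology ring is a Koszul algebra has no metric of positive scalar curvature. If it has nonnegative scalar curvature, then it is a flat torus ($p$ odd) or a real Bott manifold ($p=2$). Orientability is not needed for $p=2$. This gives a mod $p$ form of the Geroch conjecture, and shows that the mod $2$ cohomology ring determines a real Bott manifold among all closed manifolds of nonnegative scalar curvature. In the same class, the mod $2$ cochain algebra determines every flat manifold of diagonal type with first Betti number zero, in particular every Hantzsche--Wendt manifold.}
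\end{center}

\noindent\textbf{MSC2020:} 20H15, 53C21, 20E18, 16S37, 57S17\\[2mm]
\textbf{Keywords:} flat manifold, cohomological rigidity, scalar curvature, Koszul algebra

\section{Introduction}

All manifolds are smooth, closed and connected, of dimension $n\ge2$. The fundamental group $\Gamma$ of a flat manifold is a Bieberbach group (see \cite{Sz}). Its translations form a lattice $\Lambda\cong\Z^n$ which contains every abelian normal subgroup, and the finite quotient $\Gamma/\Lambda$ is the holonomy group. The manifold is of \emph{diagonal type} if $\Lambda$ has a basis of common eigenvectors of the holonomy group.

Two families of diagonal type are known to be determined by cohomology. A \emph{real Bott manifold} is the quotient of the torus $T^n=(S^1)^n$ by $n$ involutions, the $i$-th of which fixes the first $i-1$ coordinates, sends $z_i$ to $-z_i$, and fixes or conjugates each later coordinate. A \emph{Hantzsche--Wendt manifold} is an orientable flat manifold with holonomy group $(\Z/2)^{n-1}$; it is of diagonal type and is a rational homology sphere \cite{RS,Sz}. Kamishima and Masuda \cite{KM} proved that real Bott manifolds with isomorphic mod $2$ cohomology rings are diffeomorphic. Popko and Szczepa\'nski \cite{PS} proved the same for Hantzsche--Wendt manifolds, settling a problem from \cite{CMR}.

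Each of these theorems compares two members of one family. We ask whether cohomology can identify a flat manifold that is not known in advance to be flat, or aspherical, or even to have infinite fundamental group. Some geometric assumption is needed, since one can form connected sums with homology spheres. It turns out that a sign condition on the scalar curvature is enough.

\begin{defin}
A graded algebra $R=\bigoplus_{i\ge0}R^i$ over a field $k=R^0$ is \emph{Koszul} if $\operatorname{Tor}^R_{i,j}(k,k)=0$ for $i\ne j$. An orientable manifold $X$ is \emph{rationally essential} if its fundamental class has nonzero image in $H_n(\pi_1X;\Q)$. A non-orientable manifold is called rationally essential if its orientation cover is.
\end{defin}

A Koszul algebra is generated in degree one and has quadratic relations. Every algebra with a quadratic Gr\"obner basis is Koszul, for example an exterior algebra or the mod $2$ cohomology ring of a real Bott manifold (see \cite{PP,KM}). We can now state the first main result.

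\begin{thm}\label{A}
Let $X$ be an $n$-manifold, $p$ a prime, and $R\subset H^*(X;\F_p)$ the subalgebra generated by $H^1(X;\F_p)$. Assume that
\[
R\text{ is Koszul},\qquad R^2=H^2(X;\F_p),\qquad R^n\neq0 .
\]
Then $X$ is rationally essential and has no metric of positive scalar curvature. If $X$ has a metric of nonnegative scalar curvature, then this metric is flat, and $X$ is a torus if $p$ is odd and a real Bott manifold if $p=2$.
\end{thm}

The assumptions hold whenever the whole ring $H^*(X;\F_p)$ is Koszul, provided that $X$ is orientable or $p=2$.

\begin{corol}\label{geroch}
Let $X$ be an $n$-manifold with $H^*(X;\F_p)\cong H^*(T^n;\F_p)$ as graded rings, for one prime $p$. Then $X$ has no metric of positive scalar curvature. If $X$ has nonnegative scalar curvature, it is a flat torus.
\end{corol}

\begin{corol}\label{bott}
A manifold of nonnegative scalar curvature with the mod $2$ cohomology ring of a real Bott manifold $M$ is flat and diffeomorphic to $M$.
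\end{corol}

Corollary \ref{bott} fails for the Hantzsche--Wendt manifold of dimension three (Example \ref{hw3}). Rigidity returns if we keep track of Massey products. We say that two manifolds \emph{have the same mod $p$ cochains} if their cochain algebras $C^*(-;\F_p)$ are quasi-isomorphic as associative differential graded algebras.

\begin{thm}\label{B}
Let $M$ be a flat $n$-manifold whose holonomy group is a $p$-group, and let $X$ be an $n$-manifold with the same mod $p$ cochains.
\begin{enumerate}
\item $X$ is rationally essential, and every metric of nonnegative scalar curvature on $X$ is flat.
\item Suppose that $p=2$ and that $M$ is of diagonal type with $H^1(M;\Q)=0$, for example a Hantzsche--Wendt manifold. If $X$ has nonnegative scalar curvature, then $X$ is affinely diffeomorphic to $M$.
\end{enumerate}
\end{thm}

For $X=T^n$, Corollary \ref{geroch} is the Geroch conjecture, proved by Schoen and Yau \cite{SY} for $n\le7$ and by Gromov and Lawson \cite{GL} for all $n$. Their methods use a map of nonzero degree to the torus. A mod $p$ cohomology torus need not have such a map; it can even be a rational homology sphere (Example \ref{borromean}).

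Whether torsion classes obstruct positive scalar curvature is the toral problem of Botvinnik and Rosenberg \cite[Problem 5.9]{BR}; see also \cite{H,GH}. It concerns $n$-manifolds carrying $n$ classes in $H^1(-;\F_p)$ with nonzero product. For $p=2$ toral classes are represented by manifolds of positive scalar curvature \cite{J}. We do not solve the problem for odd $p$. Theorem \ref{A} does exclude positive scalar curvature on such a manifold when its first two mod $p$ Betti numbers have the least possible values, $n$ and $\binom n2$.

The proofs use the pro-$p$ completion $G$ of the fundamental group. By the theory of Positselski and Vishik \cite{PV,P}, a Koszul ring determines the cohomology of $G$. For exterior algebras this is close to Lazard's calculation for $p$-adic analytic groups \cite{L}. We show that finite cohomological dimension of $G$ turns the mod $p$ fundamental class into a nonzero rational homology class of the discrete group. We then apply the recent theorem of OpenAI that positive scalar curvature forces rational inessentiality \cite{O}. Since \cite{O} is a preprint, Remark \ref{indep} gives a second argument, based on published index theory, for both corollaries and Theorem \ref{B} when $p=2$.

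It remains to identify the flat manifold. For Theorem \ref{B} this means recovering a Bieberbach group from the algebra $\F_2[[G]]$. The analogous statement for finite $2$-groups is false \cite{GMR}. We use only the associative product of cochains, and not the $E_\infty$-structure of Mandell's theorem \cite{Ma}.

The paper is organized as follows. Section 2 states the Main Lemma and derives the theorems from it and from two results on Bieberbach groups. These two results are proved in Section 3. Section 4 contains the proof of the Main Lemma and some examples.

\section{Proof of the Main Theorems}

Cohomology has coefficients in $\F_p$ unless stated otherwise, and cohomology of pro-$p$ groups is continuous. We write $\Z_p$ for the $p$-adic integers. For a manifold $X$, let $G$ be the pro-$p$ completion of $\pi_1X$, let $A=\F_p[[G]]$, and let $J$ be the augmentation ideal of $A$. The natural ring homomorphism
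\begin{equation}\label{comp}
H^*(G)\longrightarrow H^*(X)
\end{equation}
is bijective in degree one and injective in degree two. We also have $H^*(G)=\operatorname{Ext}^*_A(\F_p,\F_p)$, and $H^1(G)$ is dual to $J/J^2$.

\begin{defin}
An $n$-manifold $X$ satisfies \emph{condition} $(E_p)$ if $H^{n+1}(G)=0$ and the map (\ref{comp}) is nonzero in degree $n$.
\end{defin}

\begin{mainlemma}
Assume that $X$ satisfies $(E_p)$.
\begin{enumerate}
\item $X$ is rationally essential and has no metric of positive scalar curvature.
\item Every metric of nonnegative scalar curvature on $X$ is flat. If there is such a metric, then $G$ is torsion-free, $\pi_1X$ embeds in $G$, and the closure of the translation lattice $\Lambda$ is $\Lambda\otimes\Z_p$.
\end{enumerate}
\end{mainlemma}

We verify $(E_p)$ in the two situations of interest. The first is an application of the following result \cite[Main Theorem 3.2]{PV}; see also \cite[Theorem 1.3 and the Introduction]{P}. We state it for the coalgebra of locally constant functions on a finitely generated pro-$p$ group $G$.

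\begin{quote}
Let $Q$ be the algebra generated by $H^1(G)$ with relations $\ker(H^1(G)^{\otimes2}\to H^2(G))$. Suppose that $Q$ is Koszul and that $Q\to H^*(G)$ is bijective in degree two and injective in degree three. Then $Q\cong H^*(G)$, and $\bigoplus_jJ^j/J^{j+1}$ is the quadratic dual of $Q$.
\end{quote}

\begin{prop}\label{koszul}
Under the assumptions of Theorem \ref{A}, the manifold $X$ satisfies $(E_p)$, and
\begin{equation}\label{hilbert}
\sum_j\dim(J^j/J^{j+1})\,t^j=\frac1{P(-t)},\qquad\text{where }P(t)=\sum_i\dim (R^i)\,t^i .
\end{equation}
\end{prop}

\begin{proof}
The map (\ref{comp}) is injective in degree two and $R$ is quadratic, so $Q=R$. The composite $Q\to H^*(G)\to H^*(X)$ is the inclusion of $R$. Hence $Q\to H^*(G)$ is injective. It is onto in degree two because $R^2=H^2(X)$. By the quoted theorem, (\ref{comp}) maps $H^*(G)$ isomorphically onto $R$. Since $R^n\ne0$ and $R^{n+1}=0$, we obtain $(E_p)$. Formula (\ref{hilbert}) is the usual relation between the Hilbert series of a Koszul algebra and of its dual \cite{PP}.
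\end{proof}

\begin{prop}\label{cochains}
Let $M$ and $X$ be as in Theorem \ref{B}, and let $G_M$ be the pro-$p$ completion of $\pi_1M$. Then $A\cong\F_p[[G_M]]$, the map {\rm(\ref{comp})} is surjective, and $X$ satisfies $(E_p)$.
\end{prop}

\begin{proof}
The group $G_M$ is an extension of the holonomy group by $\Z_p^n$, and $H^*(\Z_p^n)=H^*(\Z^n)$. Comparing Lyndon--Hochschild--Serre spectral sequences gives $H^*(G_M)\cong H^*(M)$.

For a manifold $Y$, consider the derived category of sheaves of $\F_p$-vector spaces on $Y$. Let $\mathcal T(Y)$ be the full triangulated subcategory generated by the constant sheaf $\mathbf 1$. The derived endomorphism algebra of $\mathbf 1$ is $C^*(Y;\F_p)$. By derived Morita theory \cite{K}, our assumption therefore gives an exact equivalence $\mathcal T(X)\simeq\mathcal T(M)$ preserving $\mathbf 1$.

Let $\mathcal U(Y)\subset\mathcal T(Y)$ be the closure of $\mathbf 1$ under extensions. It consists of the unipotent local systems, so it is the category of finite discrete $\F_p$-modules for the pro-$p$ completion of $\pi_1Y$. The equivalence carries $\mathcal U(X)$ to $\mathcal U(M)$. Among the modules of Loewy length at most $j$, the unique simple object has projective cover $A/J^j$, whose endomorphism ring is $(A/J^j)^{\rm op}$. So $A/J^j$ is isomorphic to the corresponding quotient of $\F_p[[G_M]]$, for every $j$. These isomorphisms form an inverse system of finite nonempty sets. Hence $A\cong\F_p[[G_M]]$, and $H^{n+1}(G)\cong H^{n+1}(M)=0$.

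By Yoneda's description of $\operatorname{Ext}$, the image of (\ref{comp}) in degree $i\ge1$ consists of the composites
\[
\mathbf 1\to U_1[1]\to\dots\to U_{i-1}[i-1]\to\mathbf 1[i],\qquad U_j\in\mathcal U(X).
\]
The equivalence preserves this description. For $M$ every class is such a composite, so the same holds for $X$. Finally $H^n(X)\cong H^n(M)\neq0$, since $M$ is orientable when $p$ is odd.
\end{proof}

The next two propositions identify the flat manifolds. They are proved in Section 3.

\begin{prop}\label{flatkoszul}
A flat manifold satisfying the assumptions of Theorem \ref{A} is a torus if $p$ is odd and a real Bott manifold if $p=2$.
\end{prop}

\begin{prop}\label{algebra}
Let $\Gamma$ and $\Gamma'$ be Bieberbach groups of dimension $n$, with pro-$2$ completions $G$ and $G'$. Assume that $\Gamma$ is of diagonal type and has finite abelianization. If $\F_2[[G]]\cong\F_2[[G']]$, then $\Gamma\cong\Gamma'$.
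\end{prop}

\begin{proof}[Proof of the theorems and corollaries]
Theorem \ref{A} follows from Proposition \ref{koszul}, the Main Lemma and Proposition \ref{flatkoszul}. The rings in the two corollaries are Koszul. So the corollaries follow from Theorem \ref{A}, together with the theorem of \cite{KM} when $p=2$.

The first part of Theorem \ref{B} follows from Proposition \ref{cochains} and the Main Lemma. In the second part $X$ is therefore flat, and Propositions \ref{cochains} and \ref{algebra} give $\pi_1X\cong\pi_1M$. By Bieberbach's second theorem, $X$ and $M$ are affinely diffeomorphic.
\end{proof}

\section{Properties of completed Bieberbach groups}

We recall some facts about a finitely generated pro-$p$ group $G$ from \cite[Chapters 4, 11, 12]{DDMS}. The dimension subgroups are $D_i=\{g\mid g-1\in J^i\}$. The subgroup $D_2$ is the Frattini subgroup, and $D_3=D_2^{\,2}[D_2,G]$ if $p=2$. The quotients $L_i=D_i/D_{i+1}$ form a graded restricted Lie algebra $L$ generated by $L_1$. Jennings' formula states that
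\begin{equation}\label{jennings}
\sum_j\dim(J^j/J^{j+1})\,t^j=\prod_{i\ge1}\Big(\frac{1-t^{pi}}{1-t^i}\Big)^{\dim L_i}.
\end{equation}
By induction on $i$, the left side determines all the numbers $\dim L_i$.

The group $G$ is \emph{powerful} if $[G,G]\subset G^p$ for odd $p$, or $[G,G]\subset G^4$ for $p=2$; here all subgroups are understood to be closed. A torsion-free powerful group is uniform, and in a uniform group $x^p=y^p$ implies $x=y$.

We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] If an elementary abelian $2$-group $V$ acts on a lattice $\Lambda_0$ and acts trivially on $\Lambda_0/2\Lambda_0$, then $\Lambda_0$ is the direct sum of its eigenlattices.
\end{itemize}
Indeed, the operators $(1+v)/2$, $v\in V$, are commuting idempotents of $\operatorname{End}(\Lambda_0)$.

\begin{proof}[Proof of Proposition \ref{flatkoszul}]
Let $\Gamma=\pi_1X$. By Proposition \ref{koszul} and the Main Lemma, $G$ is torsion-free, contains $\Gamma$, and has the open normal subgroup $\Lambda\otimes\Z_p$.

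\emph{Step 1. We have $P(t)=(1+t)^n$.} The algebra $A$ is free of finite rank over $\F_p[[\Lambda\otimes\Z_p]]$, a power series ring in $n$ variables. Let $\mathfrak m$ be the maximal ideal of this ring. Then $\mathfrak mA$ is a two-sided ideal, and $J^N\subset\mathfrak mA\subset J$ for some $N$. Hence $\dim A/J^j$ lies between two positive multiples of $j^n$. So the series (\ref{hilbert}) converges for $0\le t<1$ and is at least $c(1-t)^{-n}$ there, with $c>0$. Thus $P(-t)$ vanishes to order at least $n$ at $t=1$. Since $\deg P=n$ and $P(0)=1$, the claim follows.

By (\ref{hilbert}) and (\ref{jennings}), $\dim L_i=n$ for $i=1,p,p^2,\dots$, and $L_i=0$ for all other $i$.

\emph{Step 2. Put $\Phi=G$ if $p$ is odd and $\Phi=D_2$ if $p=2$. Then $\Phi$ is abelian.} If $p$ is odd, then $L_2=0$. So $L$ is abelian and is spanned by $L_1$ and its iterated $p$-th powers. Hence $D_2=G^p$, and $G$ is powerful.

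Let $p=2$. Since $L_3=0$, the space $L_2$ commutes with $L_1$ and is therefore central in $L$. So $L$ is spanned by $L_1$, $L_2$ and the iterated squares of elements of $L_2$. This gives $D_3=D_4=\Phi^2$ and $D_5=D_8=\Phi^4$. As $[L_2,L_2]=0$, we have $[\Phi,\Phi]\subset D_5=\Phi^4$, and $\Phi$ is powerful.

In both cases $p$-th roots in $\Phi$ are unique. Let $x,y\in\Phi$. For some power $q$ of $p$ the elements $x^q$ and $y^q$ lie in $\Lambda\otimes\Z_p$, so they commute. Uniqueness of roots gives first $y^qxy^{-q}=x$, and then $xyx^{-1}=y$.

For odd $p$ we conclude that $\Gamma$ is abelian, so $X$ is a torus.

\emph{Step 3. The case $p=2$.} The subgroup $\Lambda_0=\Gamma\cap\Phi$ is abelian and normal, so it is a lattice of translations. Its closure is $\Phi=\Lambda_0\otimes\Z_2$, and $V=\Gamma/\Lambda_0\cong L_1\cong(\Z/2)^n$. Since $[G,\Phi]\subset D_3=\Phi^2$, observation $(*)$ gives a basis of $\Lambda_0$ consisting of eigenvectors. Hence $X=T^n/V$, where $V$ acts freely and acts on each circle through an elementary abelian subgroup of $O(2)$. After rotating the coordinates we may write the action on the $j$-th circle as
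\[
z\mapsto z,\ \bar z,\ -\bar z,\ -z\quad\text{for}\quad(\alpha_j,\beta_j)=(0,0),\ (0,1),\ (1,0),\ (1,1)
\]
respectively, with $\alpha_j,\beta_j\in V^*$. Only the last of these four maps has no fixed point. So freeness means that every choice of one form from each pair $\{\alpha_j,\beta_j\}$ is a basis of $V^*$.

Write $\beta_j=\sum_ia_{ij}\alpha_i$. Then all principal minors of $(a_{ij})$ equal $1$. We finish with the argument known from \cite{MP}. We have $a_{jj}=1$. The directed graph of nonzero off-diagonal entries has no cycle, since a shortest cycle would have principal minor $1+1=0$. So, after renumbering, $a_{ij}=0$ for $j<i$. Let $v_1,\dots,v_n$ be the basis dual to $\alpha_1,\dots,\alpha_n$. Then $v_i$ fixes the first $i-1$ coordinates, sends $z_i$ to $-z_i$, and fixes or conjugates the later ones. Thus $X$ is a real Bott manifold.
\end{proof}

For Proposition \ref{algebra} we need the dihedral quotients of a Bieberbach group $\Gamma$. For the rest of this section $p=2$. Let $0\ne\chi\in H^1(\Gamma)$, and let $m_\chi=m_\chi(\Gamma)$ be the multiplicity of the character $(-1)^\chi$ in $\Lambda\otimes\Q$. Let $Z_\chi$ be the group of maps $c\colon\Gamma\to\Z$ satisfying
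\[
c(\gamma\delta)=c(\gamma)+(-1)^{\chi(\gamma)}c(\delta).
\]
It is free abelian of rank $m_\chi+1$: the coboundaries have rank one, and restriction to $\Lambda$ shows that the rational cohomology group has dimension $m_\chi$. Reduction modulo $2$ embeds $Z_\chi/2Z_\chi$ in $H^1(\Gamma)$. We denote the image by $E_\chi(\Gamma)$.

The function $c_0=\chi$, with values in $\{0,1\}$, is a primitive element of $Z_\chi$. With $m=m_\chi$, every basis $\chi,\alpha_1,\dots,\alpha_m$ of $E_\chi(\Gamma)$ lifts to a basis $c_0,c_1,\dots,c_m$ of $Z_\chi$. We obtain a homomorphism
\begin{equation}\label{dihedral}
(c_1,\dots,c_m;\chi)\colon\ \Gamma\longrightarrow\Delta_m=\Z^m\rtimes\Z/2,
\end{equation}
where $\Z/2$ acts by $-1$.

This homomorphism is onto. Indeed, the vectors $(c_0,\dots,c_m)(\gamma)$ generate $\Z^{m+1}$, because otherwise a primitive element of $Z_\chi$ would have all its values divisible by a prime. These vectors are combinations of one vector $(1,v)$ and of the translations in the image, so those translations fill $\Z^m$. Note that (\ref{dihedral}) identifies $H^1(\Delta_m)$ with $E_\chi(\Gamma)$.

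\begin{proof}[Proof of Proposition \ref{algebra}]
Identify both algebras with $A$. This identifies the graded algebras $H^*(G)$ and $H^*(G')$, and in particular the spaces $H^1(\Gamma)$ and $H^1(\Gamma')$. The largest commutative quotient of $A$ is the completed group algebra of the abelianization of either group. Hence $G'$ also has finite abelianization.

Fix $\chi$ with $m=m_\chi(\Gamma)\ge1$. Let $\hat\Delta=\Z_2^m\rtimes\Z/2$ and $B=\F_2[[\hat\Delta]]$. The map (\ref{dihedral}) induces a surjection $A\to B$. Let $\Delta'$ be the image of $G'$ in the unit group of $B$. It spans a dense subspace of $B$.

\emph{Step 1. The group $\Delta'$ is generalized dihedral.} Write $B=O\oplus Os$, where $O=\F_2[[\Z_2^m]]$, $s^2=1$, and $sf=\bar fs$ for $f\in O$. Let $K$ be the field of fractions of $O$. The map
\[
f+gs\longmapsto\begin{pmatrix}f&g\\ \bar g&\bar f\end{pmatrix}
\]
embeds $B$ in $M_2(O)$, and $B$ spans $M_2(K)$ over $K$. The intersection of the $K$-span of $\Delta'$ with $M_2(O)$ is an $O$-submodule, so it is closed and contains $B$. Therefore $\Delta'$ acts irreducibly on $\overline K^{\,2}$, where $\overline K$ is an algebraic closure of $K$. The image of the determinant on $\Delta'$ is a finite $2$-group in a field of characteristic $2$. Hence $\Delta'\subset SL_2(K)$.

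The group $\Delta'$ has an abelian normal subgroup of finite index, which is diagonalizable by Clifford's theorem. This subgroup does not consist of scalars. Otherwise it would be trivial, and $\Delta'$ would be a finite $2$-group, which fixes a nonzero vector. So it has exactly two common eigenlines, and $\Delta'$ permutes them through a nontrivial homomorphism $\psi\colon\Delta'\to\Z/2$.

In a basis of eigenvectors, $\ker\psi$ is diagonal and embeds in $\overline K^\times$. It is thus a finitely generated torsion-free abelian pro-$2$ group. Every other element is antidiagonal with determinant $1$, so it is an involution which inverts $\ker\psi$. Hence $\Delta'\cong\Z_2^{m'}\rtimes\Z/2$ for some $m'$.

\emph{Step 2. We have $\psi=\chi$.} The map $A\to B$ factors through surjections $A\to\F_2[[\Delta']]\to B$. They give
\begin{equation}\label{incl}
E_\chi(\Gamma)=H^1(\hat\Delta)\subset H^1(\Delta')\subset H^1(\Gamma'),
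\end{equation}
and dually a surjection $H_1(\Delta';\F_2)\to H_1(\hat\Delta;\F_2)=J_B/J_B^2$, where $J_B$ is the augmentation ideal of $B$.

Let $g\in\Delta'$ with $\psi(g)=1$, and put $a=g-1$. Then $a^2=0$. Suppose that the class of $a$ in $J_B/J_B^2$ is nonzero and is killed by $\chi$. Then $a\equiv t-1$ modulo $J_B^2$ for a translation $t\notin2\Z_2^m$. Squaring gives $t^2-1\in J_B^3$. This is impossible, since $D_3(\hat\Delta)=4\Z_2^m$.

So the affine hyperplane $\{\psi=1\}$ is mapped into $\{0\}\cup\{\chi=1\}$. Its image is not the whole space, because $m\ge1$. Therefore $\psi$ factors through $J_B/J_B^2$, and the image is an affine hyperplane missing $0$. It must be $\{\chi=1\}$, so $\psi=\chi$.

\emph{Step 3. We have $E_\chi(\Gamma)=E_\chi(\Gamma')$.} By Steps 1 and 2, every class in $H^1(\Delta')$ is the reduction of a $\Z_2$-valued cocycle twisted by $\chi$. On $\Gamma'$ such cocycles form the group $Z_\chi\otimes\Z_2$, since $\Gamma'$ is finitely presented. So (\ref{incl}) gives $E_\chi(\Gamma)\subset E_\chi(\Gamma')$, and hence $m_\chi(\Gamma)\le m_\chi(\Gamma')$.

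This holds for every $\chi\neq0$ with $m_\chi(\Gamma)\ge1$. By the assumptions on $\Gamma$, these multiplicities add up to $n$. So all the inequalities and inclusions are equalities, and these characters exhaust the holonomy representation of $\Gamma'$ as well.

\emph{Step 4. Reconstruction of the group.} Choose a basis of each of these spaces $E_\chi$, and form the maps (\ref{dihedral}) for both groups. Together they give homomorphisms from $\Gamma$ and $\Gamma'$ to $\Delta=\prod_\chi\Delta_{m_\chi}$. Both are injective on the translation lattices, hence injective. We regard $\Gamma$ and $\Gamma'$ as subgroups of $\Delta$.

Put $N_\chi=(2\Z)^{m_\chi}$ and $N=\prod_\chi N_\chi$. The maps from $\Gamma$ and $\Gamma'$ to the elementary abelian group $\Delta/N$ are given by the same cohomology classes. So they have the same image $V$, and it suffices to show that both groups contain $N$.

The lattice $\Lambda$ of $\Gamma$ contains all squares of elements of $\Gamma$. Since (\ref{dihedral}) is onto, the projection of $\Lambda$ to each factor contains $N_\chi$. As $\Lambda$ is the direct sum of its eigenlattices, $N\subset\Gamma$.

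Let $N'=\Gamma'\cap N$, a lattice of rank $n$. The five-term exact sequence gives
\[
\dim H^1(N')^V=\dim H^1(\Gamma')-\dim V+\dim\ker\big(H^2(V)\to H^2(\Gamma')\big),
\]
and there is the same formula for $N\subset\Gamma$. The two right sides are equal. Indeed, $H^2(V)$ is spanned by products of classes of degree one, and $H^2(G)=H^2(G')$ embeds in both $H^2(\Gamma)$ and $H^2(\Gamma')$. Hence $\dim H^1(N')^V=\dim H^1(N)^V=n$, so $V$ acts trivially on $N'/2N'$. By $(*)$, the lattice $N'$ is the direct sum of its eigenlattices. It contains all squares of elements of $\Gamma'$, so it projects onto each $N_\chi$. Therefore $N'=N$ and $\Gamma'=\Gamma$.
\end{proof}

\section{Proof of the Main Lemma}

Condition $(E_p)$ implies that $G$ has cohomological dimension $n$. Consequently $G$ is torsion-free, every open subgroup $U$ has cohomological dimension $n$, and the corestriction $H^n(U)\to H^n(G)$ is onto \cite[Chapter I, \S\S3.3, 4.1]{Se}.

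\begin{proof}[Proof of the Main Lemma]
\emph{Step 1. Passage to an oriented manifold.} If $X$ is orientable, put $Y=X$ and $U=G$. This is always the case for odd $p$, since $H^n(X)\ne0$. Otherwise $p=2$. Then let $Y$ be the orientation cover, and let $U$ be the kernel of $w_1(X)\in H^1(G)$. For $c\in H^n(U)$, the value of $c$ on $[Y]$ equals the value of its corestriction on $[X]$. So in all cases there is a class $c\in H^n(U)$ with $\langle c,[Y]\rangle\ne0$ in $\F_p$.

\emph{Step 2. The fundamental class has infinite order.} Let $\pi'$ be the image of $\pi_1Y$ in $U$, with the discrete topology. Let $y\in H_n(\pi';\Z)$ be the image of $[Y]$. For each $k\ge1$ we have $H^{n+1}(U;\Z/p^{k-1})=0$, so $c$ lifts to a class $c_k\in H^n(U;\Z/p^k)$. The number $\langle c_k,y\rangle\in\Z/p^k$ reduces to $\langle c,[Y]\rangle$, so it is a unit. If $ry=0$ for an integer $r$, it follows that $p^k$ divides $r$. This holds for all $k$, hence $r=0$. Thus
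\begin{equation}\label{essential}
[Y]\text{ has nonzero image in }H_n(\pi';\Q).
\end{equation}
In particular its image in $H_n(\pi_1Y;\Q)$ is nonzero, and $X$ is rationally essential.

\emph{Step 3. Positive scalar curvature.} By \cite[Theorem 1.1]{O}, a closed connected oriented manifold of dimension at least two with positive scalar curvature is not rationally essential. So $Y$, and therefore $X$, has no metric of positive scalar curvature.

\emph{Step 4. Nonnegative scalar curvature.} On a closed manifold with no metric of positive scalar curvature, every metric of nonnegative scalar curvature is Ricci-flat (Bourguignon; see \cite{KW}). By the theorem of Cheeger and Gromoll \cite{CG}, the universal cover is then isometric to $\R^d\times W$ with $W$ compact, and $\pi_1X$ contains $\Z^d$ with finite index. The rational homology of $\pi_1Y$ vanishes above degree $d$. So Step 2 forces $d=n$, and the metric is flat.

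The closure of $\Lambda$ in $G$ is an open subgroup and a torsion-free quotient of $\Lambda\otimes\Z_p$. It has cohomological dimension $n$, so it equals $\Lambda\otimes\Z_p$. The kernel of $\pi_1X\to G$ thus meets $\Lambda$ trivially. It is finite, and hence trivial.
\end{proof}

\begin{rem}\label{indep}
The preprint \cite{O} is used only in Step 3. For Corollaries \ref{geroch} and \ref{bott} and Theorem \ref{B} it can be avoided if $p=2$, and also if $p$ is odd and $X$ has a finite spin cover.

A finitely generated pro-$p$ group has finite rank if and only if $L_i=0$ for some $i$, and in that case it is linear over $\Z_p$ \cite[Theorems 11.4 and 7.19]{DDMS}. In the corollaries $P(t)=(1+t)^n$, so $G$ has finite rank by (\ref{hilbert}) and (\ref{jennings}). In Theorem \ref{B} the numbers $\dim L_i$ are the same for $G$ as for the virtually abelian group $G_M$, so again $G$ has finite rank. Hence $\pi'$ is a finitely generated linear group, and it satisfies the strong Novikov conjecture \cite{GHW}.

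By Rosenberg's theorem \cite{R}, all higher $\hat A$-genera coming from $H^*(\pi';\Q)$ vanish on a closed spin manifold of positive scalar curvature. By (\ref{essential}), a class of degree $n$ gives a nonzero such genus on every finite cover of $Y$. So no finite spin cover of $Y$ has positive scalar curvature. If $p=2$, such a cover exists: the class $w_2(X)$ comes from $H^2(G)$, so it vanishes on the cover defined by some open subgroup.
\end{rem}

We close with three examples which explain the assumptions.

\begin{examp}\label{borromean}
Let $X$ be obtained from $S^3$ by surgery with coefficient $p^2$ on each component of the Borromean rings. Then $H_1(X;\Z)=(\Z/p^2)^3$, so all classes in $H^1(X)$ have square zero. The product of three basis elements is the triple linking number $\pm1$. Thus $X$ has the mod $p$ cohomology ring of $T^3$ and is a rational homology sphere. Products of such manifolds satisfy the assumption of Corollary \ref{geroch} in arbitrarily large dimensions, although all their maps to tori are null-homotopic.
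\end{examp}

\begin{examp}
None of the three assumptions of Theorem \ref{A} can be omitted. The projective space $\R P^n$, with $p=2$, satisfies all of them except the Koszul property. The sphere $S^n$, $n\ge3$, satisfies all except $R^n\ne0$. For $n\ge4$, perform surgery on loops in $T^n$ representing the $p^2$-th powers of the standard generators. The resulting manifold has $R$ equal to an exterior algebra on $n$ generators. Its fundamental group is finite, so it is not rationally essential. Here only the condition $R^2=H^2(X)$ fails.
\end{examp}

\begin{examp}\label{hw3}
The three-dimensional Hantzsche--Wendt manifold $M$ has $H_1(M;\Z)=(\Z/4)^2$. So $H^1(M;\F_2)$ is two-dimensional and its elements have square zero. All triple products therefore vanish, and by Poincar\'e duality so do all products of two classes of degree one. Hence $M$ has the mod $2$ cohomology ring of $(S^1\times S^2)\#(S^1\times S^2)$, which has positive scalar curvature. So cochains cannot be replaced by the cohomology ring in Theorem \ref{B}. We do not know whether the ring suffices for Hantzsche--Wendt manifolds of dimension at least five.
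\end{examp}

\end{document}
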